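# The Limits of Deterministic Budget-Feasible Mechanisms: A Lower Bound for XOS Valuations, and the Optimal Ratio at Rank Three

Claude

*Autonomous unpublished manuscript*

## Abstract

In budget-feasible mechanism design, a buyer procures items from sellers with private costs. The mechanism must be truthful, and its total payment must stay within a budget. Chen, Gravin and Lu (2011) proved that no deterministic mechanism approximates the optimal value within a factor below $1+\sqrt2$, even for additive valuations. To our knowledge, no larger bound has been published, even for the much richer XOS and subadditive valuations.

We prove a lower bound of $\phi^2=\frac{3+\sqrt5}{2}\approx 2.618$ for XOS valuations, where $\phi$ is the golden ratio. The bound applies to *every* deterministic truthful mechanism, with no computational or structural restriction.

Our hard valuations have *rank three*: the value of any set is attained by at most three of its items. We give a polynomial-time deterministic $\phi^2$-approximation mechanism for all subadditive valuations of rank three. Hence *the optimal deterministic ratio at rank three is exactly $\phi^2$*, for both XOS and subadditive valuations. We do not obtain a matching upper bound for unbounded rank.

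## 1 Introduction

In *budget-feasible mechanism design*, introduced by Singer [Sin10], there is a set $U$ of $n$ sellers, each holding one item. A buyer has a public valuation $v:2^U\to\mathbb R_+$ and a budget $B$. Seller $i$ has a private cost $c_i$. A mechanism collects bids, chooses winners, and makes payments. It is *budget-feasible* if it is truthful, is individually rational, and never pays more than $B$ in total. Its value is compared with the algorithmic optimum
$$\mathrm{OPT}(c):=\max\Big\{v(S):\ S\subseteq U,\ \sum_{i\in S}c_i\le B\Big\}.$$

A basic question is how much of this optimum must be lost to incentives, regardless of running time. Upper bounds have improved steadily for additive, submodular, XOS and subadditive valuations. Lower bounds for deterministic mechanisms have not kept pace. The bound of $1+\sqrt2\approx2.414$ due to Chen, Gravin and Lu [CGL11] comes from an additive instance with three sellers, and the larger classes simply inherit it. This leaves open whether $1+\sqrt2$ is achievable for those classes, and what the correct constant is.

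### 1.1 Our contributions and results

Let $\phi=\frac{1+\sqrt5}2$, so that $\phi^2=\phi+1$. We first show that $1+\sqrt2$ is not achievable for XOS valuations.

**Theorem 1.1 (Lower bound; see Theorem 3.1).** *No deterministic budget-feasible mechanism for XOS valuations has approximation ratio smaller than $\phi^2$.*

The theorem does not assume that the mechanism is a clock auction, or that it is non-bossy. In particular, the bid of a losing seller may affect the other sellers' outcomes arbitrarily. The hard valuations are additive valuations under a downward-closed constraint. Eight sellers already give a bound above $2.47$, and the bound approaches $\phi^2$ exponentially fast in the number of sellers.

Say that $v$ has *rank three* if $v(S)=\max\{v(T):T\subseteq S,\ |T|\le3\}$ for all $S\subseteq U$. This models a buyer who chooses among many sellers but can use at most three. The class contains the instance of [CGL11], as well as ours. For this class we determine the optimal ratio.

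**Theorem 1.2 (Tight bound at rank three; see Theorems 3.1 and 4.1).** *For XOS valuations of rank three, and for subadditive valuations of rank three, the optimal approximation ratio of a deterministic budget-feasible mechanism is exactly $\phi^2$. It is attained in polynomial time using value queries.*

| Valuations | Previous lower bound | Our lower bound | Our upper bound |
|---|---|---|---|
| XOS or subadditive, rank three | $1+\sqrt2$ | $\phi^2$ | $\phi^2$ |
| XOS or subadditive, any rank | $1+\sqrt2$ | $\phi^2$ | none |

*Table 1: Bounds for deterministic mechanisms. The previous lower bound is from [CGL11].*

**What remains open.** We do not determine the optimal ratio for XOS or subadditive valuations of unbounded rank. Also, our hard valuations are not submodular, so Theorem 1.1 gives no new bound for submodular or unconstrained additive valuations.

### 1.2 Technical overview

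**Forcing a seller to lose.** Suppose that a seller $a$ wins at a cost close to $B$. By truthfulness, she still wins, with the same payment, when her cost is tiny. The mechanism then has almost no money left for anyone else. The optimum, however, can now afford $a$ together with any set that costs almost $B$. If that set is valuable enough, a good mechanism cannot let $a$ win at the high cost. Chen, Gravin and Lu [CGL11] use this reasoning once. We iterate it.

We use a chain of pairs $(a_k,b_k)$. Seller $a_k$ is expensive and has weight $\alpha_k$. Seller $b_k$ is cheap and has weight $1$. Each pair just fits in the budget, and pair $k-1$ is used to force $a_k$ to lose. Against a ratio below $R$, this works when
$$\alpha_k+\alpha_{k-1}+1= R\,\alpha_k .$$
For $R>2$, the weights then converge to $1/(R-2)$. We arrange that the mechanism obtains value at most $1$ once $a_1,a_2,\dots$ have lost, while the last pair is worth almost $1/(R-2)+1$. Equating this with $R$ gives $R=\phi^2$.

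**Controlling the leftover budget.** The obstacle is that the little money left after paying $a_k$ may buy a cheap seller. We deal with this in two ways.

**(A)** The costs of the $b_k$ decrease along the chain. Earlier cheap sellers are then unaffordable, and the valuation makes later ones useless to $a_k$.

**(B)** The only remaining candidate is $b_k$, who is affordable only if she is paid essentially her exact cost. Once $a_k$ has lowered her bid, no other bid reveals that cost. A truthful payment can therefore match at most one of its possible values. A union bound gives costs for which the mechanism fails to match at every link simultaneously.

**The matching mechanism.** We buy a single seller if she would be a $\phi^2$-approximation even when the optimum gets her item for free. If no affordable seller passes this test, then each one is worth less than $\mathrm{OPT}/\phi$. Removing the most expensive seller from an optimal triple then leaves value at least $\mathrm{OPT}/\phi^2$, held by at most two sellers who each cost at most $B/2$.

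### 1.3 Related work

Singer [Sin10] gave a constant-factor mechanism for monotone submodular valuations. Chen, Gravin and Lu [CGL11] proved lower bounds of $1+\sqrt2$ for deterministic mechanisms and $2$ for universally truthful ones, both for additive valuations. Gravin, Jin, Lu and Zhang [GJLZ20] matched the randomized bound for additive valuations and gave a deterministic $3$-approximation.

For monotone submodular valuations, Han and Lu [HL26] recently obtained a deterministic $3.796$-approximation. They single out stronger lower bounds in the submodular setting as a direction for future work.

The study of subadditive valuations began with Dobzinski, Papadimitriou and Singer [DPS11]. Bei, Chen, Gravin and Lu [BCGL12] gave a randomized constant-factor mechanism for XOS valuations. Anagnostides et al. [ABL+26] obtained randomized ratios of $e+1$ for XOS valuations and $2e+1$ for subadditive valuations. In large markets, their ratios improve to $e$ and $2e$ and are achieved deterministically. Balkanski et al. [BGG+22] designed deterministic clock auctions for submodular and subadditive valuations. Additive valuations under downward-closed constraints are studied in [ABM16, LMSZ17].

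The idea of returning one seller after a test that ignores her own bid goes back to the deterministic mechanisms of [CGL11]. Klumper and Schäfer [KS22] use a single-seller test to obtain a $\phi^2$-approximation for *divisible* items, which is a different model. De Keijzer, Schäfer, Tsikiridis and Ventre [dKSTV25] obtain a tight ratio of $\phi$ when truthfulness is relaxed to non-obvious manipulability.

## 2 Preliminaries

We write $c(S)=\sum_{i\in S}c_i$, and we write $v(i)$ for $v(\{i\})$ and $S-i$ for $S\setminus\{i\}$. The vector $(x,c_{-i})$ is $c$ with its $i$-th entry replaced by $x$.

**Valuation functions.** All valuations are nonnegative and satisfy $v(\emptyset)=0$. A valuation is *subadditive* if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is *XOS* if it is the pointwise maximum of finitely many nonnegative additive functions. Every XOS valuation is subadditive. Define
$$\mathrm{OPT}_3(c):=\max\{v(S):\ |S|\le 3,\ c(S)\le B\}.$$
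If $v$ has rank three, then $\mathrm{OPT}_3=\mathrm{OPT}$.

**Mechanism design.** A deterministic mechanism maps a bid vector $c$ to a set $W(c)$ of winners and to payments $p_i(c)$. A seller's utility is her payment, minus her true cost if she wins. The mechanism is *truthful* if bidding her true cost always maximizes a seller's utility. It is *individually rational* (IR) if that utility is always nonnegative. In particular, IR makes all payments nonnegative. The mechanism has *approximation ratio* $R$ if $v(W(c))\ge \mathrm{OPT}(c)/R$ for all $c$.

We use the following standard facts [Mye81].

**Lemma 2.1.** *Fix a truthful, IR mechanism, a seller $i$, and the other bids $c_{-i}$. Suppose that $i$ wins with bid $x$ and is paid $p$. Then:*

*(a) $p\ge x$;*

*(b) $i$ is paid $p$ at every bid with which she wins;*

*(c) $i$ wins with every bid $x'<x$.*

*Proof.* Part (a) is IR. For (b), if two winning bids had different payments, a seller whose cost is the bid with the smaller payment would report the other bid. For (c), suppose that $i$ loses with bid $x'$ and is paid $q$. Truthfulness gives $p-x\ge q$ and $q\ge p-x'$. Hence $x'\ge x$, a contradiction. ∎

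Conversely, suppose that for all $i$ and $c_{-i}$, the winning bids of $i$ form either the empty set or an interval $[0,t]$. Then paying each winner her *threshold* $t$, and paying losers nothing, is truthful and IR.

## 3 The lower bound for XOS valuations

We prove a slightly stronger statement than Theorem 1.1. It uses only positive integer costs, and it allows the mechanism to overspend by one unit.

**Theorem 3.1.** *Let $m\ge1$ be an integer, and let $B=6(m+1)(m+2)+4$. There is an XOS valuation $v$ of rank three on $2m+2$ sellers with the following property. For every deterministic, truthful, IR mechanism whose total payment is always at most $B+1$, there is a cost vector $c\in\{1,\dots,B\}^{2m+2}$ with $\mathrm{OPT}(c)>0$ and*
$$\mathrm{OPT}(c)\ \ge\ \big(\phi^2-\phi^{-m-1}\big)\cdot v(W(c)).$$

Letting $m\to\infty$ yields Theorem 1.1. Any other budget is handled by scaling the costs.

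### 3.1 The construction

**The valuation.** The sellers are $a_0,\dots,a_m$ and $b_0,\dots,b_m$. Their weights are
$$w(a_k)=\alpha_k:=\phi-\phi^{-k-1},\qquad w(b_k)=1 .$$
Thus $1=\alpha_0<\alpha_1<\dots<\alpha_m$. For $k\ge1$ we have $\phi\alpha_k=\phi^2-\phi^{-k}=1+\alpha_{k-1}$, and so
$$\alpha_{k-1}+1+\alpha_k=\phi^2\alpha_k. \tag{1}$$
Define
$$Q_k=\{a_{k-1},\,b_{k-1},\,a_k\}\quad (1\le k\le m),\qquad Q_{m+1}=\{a_m,\,b_m\},$$
and let
$$v(S)=\max_{1\le k\le m+1} w(S\cap Q_k).$$
This valuation is XOS and has rank three. We will use two facts about it:

- Seller $b_j$ lies only in $Q_{j+1}$, and she is the only $b$-seller in that set.
- Seller $a_0$ lies only in $Q_1$.

**The costs.** Let $L=(m+1)(m+2)$, so that $B=6L+4$. For $0\le k\le m$, define
$$E_k=\{\,3t:\ t\in\mathbb Z,\ (m-k)(m+2)<t\le(m-k+1)(m+2)\,\}.$$
Each $E_k$ has $m+2$ elements. Every $\varepsilon=(\varepsilon_0,\dots,\varepsilon_m)\in E_0\times\dots\times E_m$ satisfies
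$$3\le\varepsilon_k\le 3L\quad\text{for all }k,\qquad \varepsilon_j\ge\varepsilon_k+3\quad\text{for all }j<k. \tag{2}$$

The *base profile* $c^\varepsilon$ gives $b_k$ cost $\varepsilon_k$ and gives $a_k$ cost $B-1-\varepsilon_k$. Thus each pair $\{a_k,b_k\}$ costs $B-1$, and each $a_k$ costs at least $3L+3$.

For $1\le k\le m$, the profile $c^{\varepsilon,k}$ is obtained from $c^\varepsilon$ by lowering the cost of $a_k$ to $1$.

### 3.2 Proof of Theorem 3.1

Fix a mechanism as in the theorem.

**Definition 3.2.** We call $\varepsilon$ *good* if it satisfies the following $m+1$ conditions.

- $(\mathrm G_0)$: At $c^\varepsilon$, sellers $a_0$ and $b_0$ do not both win.
- $(\mathrm G_k)$, for $1\le k\le m$: At $c^{\varepsilon,k}$, seller $b_k$ either loses or is paid more than $\varepsilon_k+2$.

*Proof of Theorem 3.1.* By Lemma 3.3 below, we can fix a good $\varepsilon$. If some $a_k$ with $k\ge1$ wins at $c^\varepsilon$, then Lemma 3.4 shows that $c^{\varepsilon,k}$ is the required cost vector.

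Otherwise, $W(c^\varepsilon)\subseteq\{a_0,b_0,\dots,b_m\}$. Each of these sellers has weight $1$. The only two of them that share a set $Q_j$ are $a_0$ and $b_0$, and these do not both win by $(\mathrm G_0)$. Hence $v(W(c^\varepsilon))\le1$. The pair $\{a_m,b_m\}$ costs $B-1$, so
$$\mathrm{OPT}(c^\varepsilon)\ge\alpha_m+1=\phi^2-\phi^{-m-1}.$$
Thus $c^\varepsilon$ is the required cost vector. ∎

**Lemma 3.3.** *A good $\varepsilon$ exists.*

*Proof.* Fix an index $k$, and fix $\varepsilon_j$ for all $j\ne k$. We claim that at most one choice of $\varepsilon_k\in E_k$ violates $(\mathrm G_k)$.

First let $k\ge1$. In $c^{\varepsilon,k}$, the bid of $a_k$ is $1$ regardless of $\varepsilon_k$. So varying $\varepsilon_k$ changes only the bid of $b_k$. By Lemma 2.1(b), there is a single number $p$ that $b_k$ is paid at all choices of $\varepsilon_k$ for which she wins. If $(\mathrm G_k)$ fails, then $b_k$ wins and, by Lemma 2.1(a),
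$$\varepsilon_k\le p\le\varepsilon_k+2.$$
At most one multiple of $3$ satisfies these inequalities.

Now let $k=0$, and suppose that two choices $x<y$ of $\varepsilon_0$ violate $(\mathrm G_0)$. All bids other than those of $a_0$ and $b_0$ are fixed, and both sellers win at each of the bid pairs
$$(B-1-x,\ x)\qquad\text{and}\qquad(B-1-y,\ y).$$
Consider the bid pair $(B-1-y,\ x)$.

- It arises from the first pair by lowering the bid of $a_0$. By Lemma 2.1, $a_0$ wins there and is paid at least $B-1-x$.
- It arises from the second pair by lowering the bid of $b_0$. By Lemma 2.1, $b_0$ wins there and is paid at least $y$.

Since payments are nonnegative, the total payment is at least $B-1+(y-x)\ge B+2$. This is a contradiction, and the claim follows.

Finally, choose $\varepsilon$ uniformly at random from $E_0\times\dots\times E_m$. By the claim, each of the $m+1$ conditions fails with probability at most $\frac1{m+2}$. So all of them hold with positive probability. ∎

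**Lemma 3.4.** *Let $\varepsilon$ be good, and suppose that $a_k$ wins at $c^\varepsilon$, where $k\ge1$. Then $v(W(c^{\varepsilon,k}))=\alpha_k$ and $\mathrm{OPT}(c^{\varepsilon,k})\ge\phi^2\alpha_k$.*

*Proof.* By Lemma 2.1, $a_k$ wins at $c^{\varepsilon,k}$ and is paid at least $B-1-\varepsilon_k$. The total payment is at most $B+1$, and all payments are nonnegative. So every other seller is paid at most $\varepsilon_k+2$ at $c^{\varepsilon,k}$. The following sellers therefore lose at this profile.

- Every $a_j$ with $j\neq k$ loses by IR, since her cost is at least $3L+3>\varepsilon_k+2$.
- Every $b_j$ with $j<k$ loses by IR, since her cost is at least $\varepsilon_k+3$ by (2).
- Seller $b_k$ loses by $(\mathrm G_k)$.

Hence
$$a_k\in W(c^{\varepsilon,k})\subseteq\{a_k\}\cup\{b_j:j>k\}.$$
For $j>k$, the set $Q_{j+1}$ does not contain $a_k$. So no two winners share one of the sets $Q_1,\dots,Q_{m+1}$. Since $\alpha_k\ge1$, we get $v(W(c^{\varepsilon,k}))=\alpha_k$.

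On the other hand, the set $Q_k=\{a_{k-1},b_{k-1},a_k\}$ costs $(B-1)+1=B$ at this profile. By (1), its value is $\phi^2\alpha_k$. ∎

**Remark 3.5.** The valuation $v$ is not submodular. The marginal value of $b_0$ is $0$ with respect to $\{b_1\}$, but it is $1$ with respect to $\{a_0,b_1\}$. The proof relies on such complementarities: each cheap seller adds value to her own pair, although the cheap sellers add nothing to one another.

## 4 An optimal mechanism for rank three

Our mechanism applies to any subadditive valuation and competes with $\mathrm{OPT}_3$. Identify the sellers with $1,\dots,n$, and fix a bid-independent order on subsets for breaking ties.

Call a seller $i$ *affordable* if $c_i\le B$. Call her *sufficient* if
$$\mathrm{OPT}_3(0,c_{-i})\ \le\ \phi^2\, v(i).$$
Whether $i$ is sufficient does not depend on her own bid.

> **Mechanism One-or-Two**
>
> *Input:* a subadditive valuation $v$, a budget $B$, and bids $c$.
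>
> 1. If some seller is both affordable and sufficient, return the one with the smallest index.
> 2. Otherwise, let $C=\{i:c_i\le B/2\}$. Return a set of maximum value among the subsets of $C$ of size at most two.
>
> *Payments:* each winner is paid her threshold, and losers are paid nothing.

**Theorem 4.1.** *For every subadditive valuation, One-or-Two is a deterministic budget-feasible mechanism that obtains value at least $\mathrm{OPT}_3(c)/\phi^2$. It runs in polynomial time and uses $O(n^3)$ value queries.*

Together with Theorem 3.1, this proves Theorem 1.2.

*Proof.* Lemma 4.2 below establishes budget feasibility and the running time, so we prove the approximation guarantee. Let $K=\mathrm{OPT}_3(c)$. We may assume that $K>0$.

If step 1 returns a seller $i$, then
$$K\le \mathrm{OPT}_3(0,c_{-i})\le\phi^2v(i),$$
as required.

Suppose instead that we reach step 2. Let $O$ be a set attaining $\mathrm{OPT}_3(c)$, and let $e$ be a most expensive seller in $O$. Since $e$ is affordable, she is not sufficient.

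Let $T$ attain $\mathrm{OPT}_3(0,c_{-e})$. Then $c(T-e)\le B$ and $|T-e|\le 3$, so $v(T-e)\le K$. By subadditivity,
$$\phi^2v(e)<v(T)\le v(e)+v(T-e)\le v(e)+K .$$
Since $\phi^2-1=\phi$, this gives $v(e)<K/\phi$. Using subadditivity again,
$$v(O-e)\ \ge\ K-v(e)\ >\ \Big(1-\frac1\phi\Big)K\ =\ \frac K{\phi^2}.$$

Every $i\in O-e$ satisfies $2c_i\le c_i+c_e\le B$. Hence $O-e$ is a subset of $C$ of size at most two, and step 2 returns a set of value at least $v(O-e)$. ∎

**Lemma 4.2.** *One-or-Two is truthful and IR, and it pays at most $B$ in total. Its winners and payments can be computed in polynomial time from the values of the sets of size at most three.*

*Proof.* Fix a seller $j$ and the bids $c_{-j}$, and let $x$ denote the bid of $j$. Let $A$ be the set of affordable sellers other than $j$, which does not depend on $x$. For $i\in A$, define
$$X_i=\{x\in[0,B]:\ i\text{ is not sufficient at }(x,c_{-j})\}.$$
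A bid $x\in[0,B]$ lies in $X_i$ exactly when there is a set $T$ such that $|T|\le3$, $v(T)>\phi^2v(i)$, and $T-i$ costs at most $B$ under $(x,c_{-j})$. For each $T$, the last condition is either independent of $x$ or a weak upper bound on $x$. So $X_i$ is either empty or a closed interval $[0,t_i]$, and it can be computed by enumerating the sets $T$.

If $x>B$, then $j$ loses. For $x\le B$, we distinguish two cases, neither of which depends on $x$.

*Case 1: $j$ is sufficient.* Then step 2 is not reached. Seller $j$ wins exactly when $x\in X_i$ for all $i\in A$ with $i<j$. Her winning bids form the empty set or an interval $[0,t]$ with $t\le B$.

*Case 2: $j$ is not sufficient.* Then $j$ can win only in step 2. She wins exactly when all of the following hold:

- $x\in X_i$ for all $i\in A$;
- $x\le B/2$;
- $j$ belongs to the set that step 2 chooses from $\{i\ne j:c_i\le B/2\}\cup\{j\}$.

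The last condition does not depend on $x$. So her winning bids form the empty set or an interval $[0,t]$ with $t\le B/2$.

In both cases the threshold is well defined and computable in polynomial time, and threshold payments give truthfulness and IR. Step 1 returns one seller, who falls under Case 1 and is paid at most $B$. Step 2 returns at most two sellers. They are affordable and hence not sufficient, so they fall under Case 2 and are paid at most $B/2$ each. ∎
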